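\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,indentfirst}
\usepackage[margin=3cm]{geometry}

\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}[lemm]{Proposition}
\newtheorem{coro}[lemm]{Corollary}
\newtheorem{defi}[lemm]{Definition}
\newtheorem*{Question}{Question}
\newtheorem{prob}{Problem}

\def\RR{{\mathbb R}}\def\DD{{\mathbb D}}\def\TT{{\mathbb T}}
\def\cU{{\cal U}}\def\cV{{\cal V}}\def\cO{{\cal O}}\def\cJ{{\cal J}}
\def\La{\Lambda}
\def\Diff{\operatorname{Diff}}
\def\Int{\operatorname{Int}}
\def\area{\operatorname{area}}

\begin{document}

\title{Smooth and typical diffeomorphisms without attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On any closed manifold of dimension at least $3$, we construct an open set of $C^2$ diffeomorphisms in which, for each $2\le r\le\infty$, the $C^r$-generic diffeomorphism has neither topological attractors nor topological repellers. In dimension $3$ this was known only in the $C^1$ topology. It settles a problem of Bonatti, Li and Yang and two questions of Bonatti and Shinohara. We then show that attractors cannot be recovered by adjusting parameters. There are open sets of families, with any given number of parameters, in which the generic family has no attractor for any value of the parameter. From dimension $4$ on, it has no repeller either.
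\end{abstract}

\section{Introduction}

A topological attractor is an indecomposable piece of a dynamical system which captures all the orbits passing near it. Smale and Thom hoped that almost every system would be described by finitely many of them; this history is told in the introduction of \cite{BLY}. Newhouse \cite{N2} showed that a locally generic diffeomorphism may have infinitely many. We are concerned with the opposite failure: there may be none.

Let $f$ be a diffeomorphism of a closed connected manifold $M$. An \emph{attracting region} is a compact set $U$ with non-empty interior such that $f(U)\subset\Int U$. A chain recurrence class $\La$ is
\begin{itemize}
\item a \emph{quasi attractor} if it is an intersection of attracting regions;
\item a \emph{topological attractor} if $\La=\bigcap_{n\ge0}f^n(U)$ for some attracting region $U$.
\end{itemize}
\emph{Quasi repellers} and \emph{topological repellers} are the same objects for $f^{-1}$. We do not ask attractors to be transitive, so our results exclude transitive ones as well. Quasi attractors always exist. For topological attractors, the following is known.
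\begin{itemize}
\item On surfaces, $C^1$-generic diffeomorphisms have attractors and repellers \cite{Ar}.
\item Bonatti, Li and Yang \cite{BLY} found, in dimension $3$ and for every $r\ge1$, locally $C^r$-generic diffeomorphisms without attractors. These have infinitely many sources. In dimension at least $4$ they could remove the repellers too. Other examples without attractors are due to Potrie \cite{Po}.
\item Bonatti and Shinohara \cite{BS} obtained, in dimension $3$, locally $C^1$-generic diffeomorphisms with neither attractors nor repellers. As they point out, their perturbations rely on the invariance of the $C^1$ distance under rescaling and are not available for $r\geq2$.
\end{itemize}
This leaves the following question. It is the remaining part of the Problem in the introduction of \cite{BLY}, and it is Question 2 of \cite{BS}.

\begin{Question}
Given $2\le r\le\infty$, does a $3$-manifold carry locally $C^r$-generic diffeomorphisms with neither attractors nor repellers?
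\end{Question}

The answer is positive, with one open set serving for all these values of $r$.

\begin{theoremalph}\label{t.A}
If $\dim M\ge3$, there is a non-empty open set $\cU\subset\Diff^2(M)$ such that:
\begin{itemize}
\item every $f\in\cU$ has exactly one quasi attractor $\La_f$ and exactly one quasi repeller, each of them the chain recurrence class of a hyperbolic fixed point which varies continuously with $f$;
\item for every $f\in\cU$, the basin of $\La_f$ is residual in $M$;
\item for every $2\le r\le\infty$, the $C^r$-generic diffeomorphism in $\cU\cap\Diff^r(M)$ has neither topological attractors nor topological repellers.
\end{itemize}
\end{theoremalph}

Together with \cite{BLY,BS}, this covers every regularity $r\ge1$ in every dimension at least $3$. The same examples answer Question 1 of \cite{BS}, which asks for a $C^r$-wild volume hyperbolic class lying in no normally hyperbolic surface.

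\begin{theoremalph}\label{t.B}
For every $f\in\cU$, the class $\La_f$ has a dominated splitting $E^{ss}\oplus E^{cu}$, where $E^{ss}$ is uniformly contracted and $E^{cu}$ is a plane field whose area is uniformly expanded. It is not contained in a normally hyperbolic surface. For $2\le r\le\infty$ and $C^r$-generic $f\in\cU$, it is accumulated by hyperbolic periodic saddles, each orbit of which is a chain recurrence class.
\end{theoremalph}

A residual set may be small in the sense of measure. One could therefore still hope that, in a generic family of diffeomorphisms, most parameters give an attractor. We show that there may be no such parameter at all. The $C^{\ell,r}$ topology on families, where $\ell$ is the regularity in the parameter, is recalled in Section~\ref{ss.families}.

\begin{theoremalph}\label{t.C}
Let $\dim M\ge3$ and $k,\ell\ge1$. There is a non-empty open set of $C^{\ell,\ell+2}$ families $(f_a)_{a\in[-1,1]^k}$ of diffeomorphisms of $M$ with the following property. For every $\ell+2\le r\le\infty$ and every $C^{\ell,r}$-generic family in this set, no $f_a$ has a topological attractor. If $\dim M\ge4$, one may also require that no $f_a$ has a topological repeller.
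\end{theoremalph}

Thus both non-existence theorems of \cite{BLY} for diffeomorphisms hold typically in the sense of Kolmogorov. The closest earlier result is Berger's theorem \cite{Be1,Be2}, which gives generic families with infinitely many sinks at every parameter. We do not obtain an open set of diffeomorphisms \emph{all} of which lack attractors; see Section~\ref{s.open}.

\medskip
The quasi attractors of the three-dimensional examples in \cite{BLY,BS} have a strong unstable direction. That of Theorem~\ref{t.A} has a strong stable direction instead. It comes from an area expanding immersion of a square into itself, lifted to an embedding of a cube by a strong vertical contraction. The contraction rules out repellers, as it does in higher dimensions in \cite{BLY}. The growth of area forces every open set to cross one given stable manifold, in the spirit of \cite{BV}, so there is a single quasi attractor. The immersion is many-to-one, but a small region is covered only once, and there we put a thick horseshoe of Newhouse \cite{N1,N3}. Its tangencies produce periodic orbits which are sources for the immersion. Since no other sheet covers them, their stable manifolds miss the quasi attractor.

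For Theorem~\ref{t.C} we start from the solenoid used in \cite{BLY} and insert a blender \cite{BD} which is also a parablender in the sense of Berger \cite{Be1}. Viewing a parablender as a blender on a space of jets is an idea of \cite{BCP}. Treating tangencies through jets of directions is an idea of Barrientos and Raibekas \cite{BR}. The way we cover the parameter space follows \cite{Be1}.

\subsection{Organization of the paper}
Section~\ref{s.prelim} gathers standard facts. Section~\ref{s.eject} explains how a tangency produces periodic orbits outside the quasi attractor; it is used in both constructions. Section~\ref{s.cube} builds an attracting cube with neither attractors nor repellers, and Section~\ref{s.global} deduces Theorems~\ref{t.A} and~\ref{t.B}. Section~\ref{s.fam} proves Theorem~\ref{t.C}. Section~\ref{s.open} lists what remains open.

\section{Notations and preliminaries}\label{s.prelim}

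Throughout, $d=\dim M$ and ``smooth'' means $C^\infty$.

\subsection{Chain recurrence}
We use the following classical facts (see \cite{Co,Hu}).
\begin{itemize}
\item[(C1)] An attracting region contains every chain recurrence class that it meets, and it contains a quasi attractor. Each $\omega$-limit set lies in one chain recurrence class.
\item[(C2)] An attracting region which contains a hyperbolic set contains its unstable manifolds. Hence so does a quasi attractor.
\item[(C3)] A chain recurrence class which strictly contains a hyperbolic periodic orbit $O$ meets $W^s(O)\setminus O$.
\item[(C4)] The chain recurrent set depends upper semicontinuously on the diffeomorphism.
\end{itemize}
The \emph{basin} of a class is the set of points whose $\omega$-limit set lies in it.

\subsection{Families}\label{ss.families}
A family $(f_a)$, indexed by a cube of $\RR^k$, is of class $C^{\ell,r}$ if the derivatives $\partial_a^\alpha\partial_w^\beta f_a(w)$ exist and are continuous for $|\alpha|\le\ell$ and $|\alpha|+|\beta|\le r$. The topology is that of uniform convergence of these derivatives; this is the space $C^{\ell,r}_A$ of \cite{Be2}. Families of diffeomorphisms form a Baire space in which smooth families are dense, and $(f_a)\mapsto(f_a^{-1})$ is a homeomorphism.

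\subsection{Extending embeddings}
We use isotopy extension and the \emph{disc theorem} \cite[Chapter 8]{Hi}. Let $\Omega\subset\RR^n$ be open and connected, $n\ge2$. Any two orientation preserving embeddings in $\Omega$ of a finite disjoint union of closed $n$-balls differ by the time one map of a compactly supported isotopy of $\Omega$. Boxes and other convex bodies are handled by enlarging them slightly.

We also use \emph{Moser's theorem} \cite{Mo}. Two volume forms on $\Omega$ which agree outside a compact set and have the same finite integral differ by a compactly supported diffeomorphism.

\section{Ejecting periodic orbits}\label{s.eject}

\subsection{The setting}\label{ss.setting}
Let $m\in\{2,3\}$, let $D\subset\RR^m$ be a compact convex body, and let $G\colon D\to\Int D$ be a smooth orientation preserving immersion. We put
$$V=D\times[-1,1]^{d-m},\qquad F(\xi,z)=(G(\xi),0).$$
Let $\cV_\delta$ be the set of embeddings $f\colon V\to\Int V$ with $\|f-F\|_{C^1}<\delta$. We think of $f$ as the restriction of a diffeomorphism of $M$ to an attracting region. The number $\delta$ is always taken small in terms of $G$.

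We assume that $D$ has a chart, with coordinates $(\xi^u,y)\in\RR^{m-1}\times\RR$, containing a box $R=R^u\times R^s$. This box contains pairwise disjoint boxes of two kinds: \emph{branches} $R_j=R^u_j\times R^s$, $0\le j\le j_0$, with $R^u_j\subset\Int R^u$, and finitely many \emph{folds} $R_*^i$. Their images by $G$ lie in the chart, and the following holds.
\begin{itemize}
\item[(H1)] On $R_j$ one has $G(\xi^u,y)=(A_j\xi^u+\alpha_j,\lambda y+\beta_j)$, where $\|A_j^{-1}\|\le\frac12$ and $0<\lambda\le\frac12$. Moreover $R^u\subset\Int(A_jR_j^u+\alpha_j)$ and $\lambda R^s+\beta_j\subset\Int R^s$.
\item[(H2)] On $R_0$ one has $\det DG>\|DG\|^{m-2}$, in the chart.
\item[(H3)] Each point in the image of a branch or of a fold has only one preimage in $D$.
\end{itemize}
Let $B,B_j,B^i_*$ be the products of these boxes with $[-1,1]^{d-m}$. For $f\in\cV_\delta$, the maximal invariant set of $\bigcup B_j$ is a horseshoe $H_f$. Its \emph{unstable coordinate} is $w^u=\xi^u$ and its \emph{stable coordinate} is $w^s=(y,z)$. We denote by $P_f$ the fixed point in $B_0$ and by $\La_f$ its chain recurrence class.

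\begin{defi}
A periodic orbit of $f$ is \emph{ejected} if it lies in the interior of $\bigcup B_j\cup\bigcup B_*^i$ and has $m$ eigenvalues of modulus larger than $1$.
\end{defi}

\subsection{Ejected orbits are chain recurrence classes}
A vector $(\xi,z)$ is \emph{horizontal} if $|z|\le|\xi|$. A subspace is horizontal if all its vectors are. A pair of points is horizontal if their difference is.

\begin{lemm}\label{l.cones}
Fix $c>0$. For $\delta$ small, every $f\in\cV_\delta$ has the following properties. We write $w=(\xi,z)$ and $w'=(\xi',z')$.
\begin{enumerate}
\item If $(w,w')$ is horizontal and $|G(\xi)-G(\xi')|\ge c|\xi-\xi'|$, then $(f(w),f(w'))$ is horizontal.
\item If $(w,w')$ is not horizontal, the $z$-coordinates of $f(w)$ and $f(w')$ differ by at most $\frac12|z-z'|$.
\item $Df$ sends horizontal $m$-planes to horizontal $m$-planes, and multiplies the volume of their projections to $\RR^m$ by $\det DG+O(\delta)$. The maximal invariant set of $V$ has a dominated splitting $E^{ss}\oplus E^{cu}$. Here $E^{cu}$ is horizontal of dimension $m$, and $E^{ss}$ is uniformly contracted and contains no non-zero horizontal vector.
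\item If $d>m$, then $|\det Df|<1$ on $V$, and $V$ contains no quasi repeller.
\end{enumerate}
\end{lemm}

\begin{proof}
Since $V$ is convex, the difference between $f(w)-f(w')$ and $(G(\xi)-G(\xi'),0)$ has norm at most $2\delta\max(|\xi-\xi'|,|z-z'|)$. This gives items 1 and 2 when $4\delta\le\min(c,1)$. The same estimates hold for tangent vectors. As $G$ is an immersion, the horizontal cone is mapped strictly into itself, and item 3 follows from the cone criterion. If $d>m$ then $\det Df=O(\delta)$. A quasi repeller in $V$ would have a compact neighborhood $U\subset V$ with $U\subset f(U)$, which is impossible when volume is contracted.
\end{proof}

By item 3, ejected orbits are hyperbolic. They therefore persist, as ejected orbits, under $C^1$-small perturbations.

\begin{lemm}\label{l.class}
For $\delta$ small, every ejected orbit $O$ of $f\in\cV_\delta$ is a chain recurrence class.
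\end{lemm}

\begin{proof}
If $d=m$, then $O$ is a source. Assume $d>m$. By (H3), compactness, and the fact that $G$ is an immersion, there is $c>0$ such that $|G(\xi)-G(\xi')|\ge c|\xi-\xi'|$ for all $\xi\in D$ and all $\xi'$ in a branch or a fold. We apply Lemma~\ref{l.cones} with this $c$.

Suppose that the class of $O$ is larger than $O$. By (C3) it contains a point $w\notin O$ in the stable manifold of some $w'\in O$. By (C1) the whole orbit of $w$ lies in $V$. The stable space of $O$ is $E^{ss}$, so the pair $(f^n(w),f^n(w'))$ is not horizontal for $n$ large. By item 1 it is then horizontal for no $n\in\mathbb Z$. By item 2 the difference of the $z$-coordinates at least doubles at each backward iterate. This is impossible in $V$.
\end{proof}

\begin{coro}\label{c.criterion}
Assume that every attracting region of $f$ contained in $V$ contains $P_f$. Then $\La_f$ is the only quasi attractor in $V$. If, moreover, there are ejected orbits passing arbitrarily close to $P_f$, then $V$ contains no topological attractor.
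\end{coro}

\begin{proof}
The first claim follows from (C1). Suppose that $\La_f=\bigcap f^n(U)$ with $U$ an attracting region. A periodic orbit passing close enough to $P_f$ meets $U$, hence lies in $\La_f$. If it is ejected, Lemma~\ref{l.class} shows that it equals $\La_f$. But $P_f$ has only $m-1$ expanding eigenvalues.
\end{proof}

\subsection{Closing a tangency}\label{ss.closing}
We work in the chart and recall the usual description of the orbits of a horseshoe. Take a word $(b_0,\dots,b_{n-1})$ in the letters $0,\dots,j_0$. Prescribe a stable coordinate $w_0^s$ and an unstable coordinate $w_n^u$ in the box $B$. Then there is a unique orbit segment $w_0,\dots,w_n$ with these coordinates and with $w_i\in B_{b_i}$ for $i<n$. The spaces
$$U=Df^n(w_0)\big(\RR^{m-1}\times\{0\}\big),\qquad S=\big(Df^n(w_0)\big)^{-1}\big(\{0\}\times\RR^{d-m+1}\big)$$
are graphs of small linear maps over the unstable and the stable coordinates respectively, and $Df^n$ contracts $S$.

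A right infinite word $b^+$ defines a local stable manifold $W^s_{b^+}$, which is a graph over the stable coordinate. A left infinite word $b^-$ defines a local unstable manifold $W^u_{b^-}$. If the finite word begins with longer and longer pieces of $b^+$, then $(w_0,S)$ converges uniformly to the corresponding point of $W^s_{b^+}$ and its tangent space. The same holds for $(w_n,U)$ and $W^u_{b^-}$.

All these objects are fixed points of uniform contractions. So, for a smooth family in $\cV_\delta$, they are smooth functions of the parameter and of the prescribed coordinates, and each derivative is bounded independently of the word. By interpolation, the convergence above holds with all derivatives.

The next proposition is a version, with parameters, of Newhouse's way of creating sinks \cite{N2}. We close an orbit and turn its derivative so as to cancel the leading term of a trace.

\begin{prop}\label{p.closing}
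Let $(f_a)$ be a smooth family in $\cV_\delta$, indexed by a cube or by a point. Let $b^\pm$ be infinite words. Assume given, as smooth functions of $a$,
\begin{itemize}
\item a point $q\in W^u_{b^-}\cap\Int B^i_*$ and a vector $v\ne0$ tangent to $W^u_{b^-}$ at $q$;
\item a point $q'\in W^s_{b^+}\cap\Int B$ and a vector $v'$ tangent to $W^s_{b^+}$ at $q'$.
\end{itemize}
Define the affine maps
\begin{equation}\label{e.phi}
\varphi_a(w)=q'-f_a(q)+\frac{\langle v,w-q\rangle}{|v|^2}\,\big(v'-Df_a(q)v\big).
\end{equation}
Then there are smooth families of affine maps $\varphi_{n,a}$, converging to $\varphi_a$ with all derivatives in $a$, with the following property. Let $\rho>0$, let $n$ be large, and let $a$ be any parameter. If $g\in\cV_\delta$ equals $f_a$ on $\bigcup B_j$ and equals $f_a+\varphi_{n,a}$ on the $\rho$-ball about $q$, then $g$ has an ejected orbit passing at distance less than $\rho$ from $P_g=P_{f_a}$.
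\end{prop}

\begin{proof}
Form a word of length $N=2n+n^2$ from the first $n$ letters of $b^+$, then $n^2$ zeros, then the last $n$ letters of $b^-$. Let $w_0,\dots,w_N$ be the corresponding segment with $w_0^s=q'^s$ and $w_N^u=q^u$, and let $U,S$ be its two spaces. Let $v_n\in U$ have the same unstable component as $v$, and let $v_n'\in S$ have the same stable component as $v'$. Define $\varphi_{n,a}$ by \eqref{e.phi}, with $(w_N,v_n,w_0,v_n')$ in place of $(q,v,q',v')$. By the facts above, $\varphi_{n,a}\to\varphi_a$ with all derivatives.

Let $g$ be as in the statement. Then $g(w_N)=w_0$, and $A=Dg(w_N)$ sends $v_n$ to $v_n'\in S$. The orbit of $w_0$ is periodic and lies in the interior of the boxes. It passes close to $P_g$ in the middle of the block of zeros.

It remains to study the eigenvalues $|\mu_1|\ge\dots\ge|\mu_d|$ of $AT$, where $T=Df_a^N(w_0)$. Below, $C$ denotes constants independent of $n$ and $a$. Write $E=\RR^{m-1}\times\{0\}$ and $\tau=\|T|_E\|\ge1$. We express $AT$ in the splitting $E\oplus S$, whose angle is bounded below. The columns corresponding to $E$ have norm at most $C\tau$, and the others have norm at most $C$. The diagonal block corresponding to $E$ is singular, because $T(E)=U$ and $Av_n\in S$. Every other principal minor of order $m-1$ uses at most $m-2$ columns of $E$. Hence the elementary symmetric function of degree $m-1$ of the eigenvalues satisfies
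\begin{equation}\label{e.trace}
|\sigma_{m-1}(\mu_1,\dots,\mu_d)|\le C\tau^{m-2}.
\end{equation}

Let $\Delta$ be the modulus of the determinant of $AT$ on $E^{cu}$, so that $|\mu_1\cdots\mu_m|\ge\Delta$. By (H2) and Lemma~\ref{l.cones}, each of the $n^2$ middle iterates contributes to $\Delta/\tau^{m-2}$ a factor at least $\nu$, for some fixed $\nu>1$. The other $2n+1$ iterates contribute factors bounded below. So
\begin{equation}\label{e.growth}
\Delta/\tau^{m-2}\ge C^{-n}\nu^{n^2}\longrightarrow\infty .
\end{equation}

Suppose that $|\mu_m|\le1$. Then $|\mu_1\cdots\mu_{m-1}|\ge\Delta$. Since $|\mu_1\cdots\mu_{m-2}|\le C\tau^{m-2}$, it follows from \eqref{e.growth} that $|\mu_{m-1}|$ is as large as we wish. Any other product of $m-1$ eigenvalues has modulus at most $|\mu_1\cdots\mu_{m-1}|/|\mu_{m-1}|$. Therefore $|\sigma_{m-1}|\ge\Delta/2$. For $n$ large this contradicts \eqref{e.trace} and \eqref{e.growth}. So $|\mu_m|>1$, and the orbit is ejected.
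\end{proof}

\section{An attracting cube with neither attractors nor repellers}\label{s.cube}

In this section $m=2$, $D=[-1,1]^2$ and $V=[-1,1]^d$.

\subsection{An area expanding immersion of the square}
Write $\xi=(x,y)$ and $s=200x$. Let $\kappa\colon\RR\to[\frac14,\frac34]$ be smooth, equal to $\frac34$ for $|s|\le1$ and to $\frac14$ for $|s|\ge\frac32$. Put
$$G_0(x,y)=\varrho\cdot(\sin s,\cos s),\qquad \varrho=\kappa(s)+\frac y{16}\in\Big[\frac3{16},\frac{13}{16}\Big].$$
This map winds the square many times around the origin, with one excursion to a larger radius. It has the following properties.
\begin{itemize}
\item $\det DG_0=200\varrho/16>2$.
\item $G_0$ is injective on every vertical strip where $s$ varies by less than $2\pi$.
\item A point of modulus larger than $\frac5{16}$ has at most one preimage, since its preimages satisfy $|s|<\frac32$.
\item The segment $\{x=0\}$ is contracted to the fixed saddle $p=(0,\frac45)$, and it is expanded transversally.
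\end{itemize}

Let $\gamma$ be a very short closed arc of $W^u(p)$ which starts at $p$ and enters $\{x>0\}$. Let $p_1$ be the image of its other end. The set
$$\Omega=\big\{0<s<\tfrac14,\ |y-\tfrac45|<\tfrac1{10}\big\}\setminus\gamma$$
is open and connected, and it contains $p_1$ and $G_0(p_1)$. So we can choose a small square $Q\subset\Omega\cap G_0(\Omega)$ not containing $p_1$. We identify $Q$ with $[-3,3]^2$ by a homothety and call $(X,Y)$ the coordinates of this chart.

Let $I=[-\frac{11}{10},\frac{11}{10}]$ and $R=I\times I$. We define two branches and one fold:
$$\begin{array}{ll}
R_0=[-\frac{21}{20},-\frac14]\times I, & g_0(X,Y)=\big(3X+2,\ \frac{2Y-3}5\big),\\[4pt]
R_1=[\frac14,\frac{21}{20}]\times I, & g_1(X,Y)=\big(3X-2,\ \frac{2Y+3}5\big),\\[4pt]
R_*=[-\frac1{20},\frac1{20}]\times I, & g_*(X,Y)=(1-Y+X^2,\ 2X).
\end{array}$$
The Jacobians are $\frac65$, $\frac65$ and $2$. The three images are pairwise disjoint and lie in $\Int Q$. The map $g_0$ fixes $P=(-1,-1)$, whose local stable manifold is $\{X=-1\}$.

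The point $(-1,0)$ of this stable manifold is in none of the three images. We add a fourth map, defined on a small disc about $p_1$ in $\Omega\setminus Q$. It is affine with Jacobian $2$, it sends $p_1$ to the point $(-1,0)$ of $Q$, and it sends the tangent to $W^u(p)$ to the $X$-direction. The disc is so small that the four images are disjoint.

\begin{lemm}\label{l.G}
There is a diffeomorphism $h$ with compact support in $\Omega$ such that $G=G_0\circ h$ extends these four maps and satisfies $\det DG>1$ on $D$.
\end{lemm}

\begin{proof}
Enlarge the four domains slightly to disjoint smooth closed discs, whose images are still disjoint and contained in $Q$. The disc theorem gives $h_1$, with compact support in $\Omega$, such that $G_0\circ h_1$ extends the four maps. Let $\Omega'$ be the complement of the discs in $\Omega$, which is connected, and let $u_1=\det D(G_0\circ h_1)$. Then $u_1>1$ outside a compact subset of $\Omega'$, and
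$$\int_{\Omega'}u_1\ge\area G_0(\Omega)-\area Q>\area\Omega>\area\Omega'.$$
Let $\theta\colon\Omega'\to[0,1]$ be smooth, compactly supported, and equal to $1$ on a large compact set. Then $c_0=\int\theta u_1/\int\theta>1$. The function $u=(1-\theta)u_1+c_0\theta$ is larger than $1$, has the same integral as $u_1$, and agrees with $u_1$ outside a compact set. Moser's theorem gives $h_2$, with compact support in $\Omega'$, such that $(u_1\circ h_2)\det Dh_2=u$. Take $h=h_1\circ h_2$.
\end{proof}

The map $G$ satisfies (H1) and (H2). It satisfies (H3) because the points of $Q$ have modulus larger than $\frac5{16}$ in $D$. Since $h$ changes $s$ by less than $\frac14$, the map $G$ separates any two points whose $s$-coordinates differ by at most $\frac{3\pi}2$. As $G$ is an immersion, there is $c>0$ such that
\begin{equation}\label{e.inj}
|G(\xi)-G(\xi')|\ge c|\xi-\xi'|\qquad\text{whenever }|s-s'|\le\tfrac{3\pi}2 .
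\end{equation}

Let $Z(x)$ be a smooth function which vanishes for $|s|\le1$ and has positive derivative elsewhere. Let $e_1$ be the first basis vector of $\RR^{d-2}$, and put
$$f_0(\xi,z)=\big(G(\xi),\ \varepsilon Z(x)e_1+\varepsilon^2z\big).$$
If $G(\xi)=G(\xi')$ and $\xi\ne\xi'$, then $|s-s'|>\frac{3\pi}2$, so $|Z(x)-Z(x')|$ is bounded below by a positive constant. Hence, for $\varepsilon$ small, $f_0$ is an orientation preserving embedding, and it belongs to $\cV_\delta$. We choose $\delta$ so that Lemma~\ref{l.cones} also applies with the constant of \eqref{e.inj}, and so that the area factor in its item 3 is at least some $\nu_0>1$.

\subsection{Statement of the result in the cube}

\begin{theo}\label{t.cube}
For $\varepsilon$ small, $f_0$ has a $C^2$-neighborhood $\cU_0\subset\cV_\delta$ such that:
\begin{enumerate}
\item for every $f\in\cU_0$, every attracting region in $V$ contains $P_f$, and the basin of $\La_f$ is residual in $V$;
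\item for every $n\ge1$, the set $\cO_n$ of those $f\in\cU_0$ having an ejected orbit at distance less than $\frac1n$ from $P_f$ is $C^1$-open in $\cU_0$. It is $C^r$-dense for every $2\le r\le\infty$, by perturbations supported in $\Int V$.
\end{enumerate}
\end{theo}

\subsection{First step: there is only one quasi attractor}
Let $p_f$ be the continuation of the fixed point $(p,0)$ of $f_0$.

\begin{prop}\label{p.dense}
For $f$ close to $f_0$ in the $C^1$ topology, $W^s(p_f)$ is dense in $V$ and $W^u(p_f)$ meets $W^s(P_f)$.
\end{prop}

\begin{proof}
For $f_0$, the hypersurface $\{x=0\}$ is a compact piece of the stable manifold of $(p,0)$. So $W^s(p_f)$ contains a graph $W=\{x=\phi(y,z)\}$ over $[-1,1]^{d-1}$, with $|\phi|<\frac1{10}$.

Let $\Gamma\subset V$ be a connected set on which $s$ varies by at least $\frac{3\pi}2$. It contains a point with $s=\pi i-\frac\pi4$ and a point with $s=\pi i+\frac\pi4$, for some integer $i$. At these points $G=G_0$. The $x$-coordinates of their images by $F$ have opposite signs and modulus at least $\frac3{16}\sin\frac\pi4>\frac18$. Hence $f(\Gamma)$ meets $W$.

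Now let $\Gamma_0$ be a small $2$-disc on which $z$ is constant, and suppose that no iterate $\Gamma_n=f^n(\Gamma_0)$ meets $W$. Then $s$ varies by less than $\frac{3\pi}2$ on each $\Gamma_n$. By \eqref{e.inj}, Lemma~\ref{l.cones} and induction, every pair of points of $\Gamma_n$ is horizontal. So $\Gamma_n$ projects injectively to $D$, and the area of its projection is at least $\nu_0^n$ times that of $\Gamma_0$. This is impossible for large $n$. Hence $W^s(p_f)$ is dense.

The backward $G_0$-orbit of $p_1$ along $W^u(p)$ lies in $\gamma$, which misses the support of $h$. So a piece of $W^u(p)$ through $p_1$ is still in the unstable manifold of $p$ for $G$. Its image crosses $\{X=-1\}$ transversally. All this takes place in $\{|s|<1\}$, where $Z=0$. Thus $W^u(p_{f_0})$ meets $W^s(P_{f_0})$ transversally, and this intersection persists.
\end{proof}

\begin{proof}[Proof of item 1 of Theorem~\ref{t.cube}]
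An attracting region in $V$ meets $W^s(p_f)$, so it contains $p_f$. By (C2) it contains $W^u(p_f)$, and therefore $P_f$. In particular $p_f$ belongs to the unique quasi attractor $\La_f$.

For each $n$, the set of points having an iterate of order at least $n$ at distance less than $\frac1n$ from $p_f$ is open and dense. So a generic point $w$ has $p_f\in\omega(w)$, and then $\omega(w)\subset\La_f$ by (C1).
\end{proof}

\subsection{Second step: a robust tangency}

\begin{prop}\label{p.tangency}
Let $\varepsilon$ be small and let $f$ be close to $f_0$ in the $C^2$ topology. Then there are words $b^\pm$ and a point $q\in W^u_{b^-}\cap\Int B_*$ such that $f(q)\in W^s_{b^+}\cap\Int B$ and $Df(T_qW^u_{b^-})\subset T_{f(q)}W^s_{b^+}$.
\end{prop}

\begin{proof}
We first consider maps of the plane, for which this is Newhouse's example \cite{N1,N3}. The horseshoe of $G$ is a product $K_1\times K_2$ of affine Cantor sets with convex hull $[-1,1]$. Their ratios are $\frac13$ and $\frac25$, so their thicknesses are $1$ and $2$. The local stable leaves are the lines $X=X_0$ with $X_0\in K_1$. The fold sends the local unstable leaves $Y=Y_0$, with $Y_0\in K_2$, to parabolas. These are quadratically tangent to the vertical foliation along the line $Y=0$. On this line the two laminations cut the Cantor sets $K_1$ and $1-K_2$. Their convex hulls $[-1,1]$ and $[0,2]$ are linked, and the product of their thicknesses is $2$.

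For a map $g$ which is $C^2$-close to $G$ on $Q$, the local laminations extend to $C^1$ foliations, the line of tangencies persists, and the two Cantor sets and their thicknesses vary continuously \cite[Chapters 4 and 6, Appendix 1]{PT}. The gap lemma says that two linked Cantor sets intersect if the product of their thicknesses exceeds $1$. So $g$ has a tangency of the required kind. It occurs at a point close to $\{0\}\times[0,1]\subset\Int R_*$, whose image is close to $[0,1]\times\{0\}\subset\Int R$.

Now extend the embedding $G|_Q$ to a diffeomorphism $\hat G$ of the sphere $S^2$. The map $\hat f_0(\xi,z)=(\hat G(\xi),\varepsilon^2z)$ of $S^2\times[-1,1]^{d-2}$ agrees with $f_0$ over $Q$. For $\varepsilon$ small, $S^2\times\{0\}$ is $2$-normally contracted. Given $f$ close to $f_0$, a cut-off gives a map $\hat f$, $C^2$-close to $\hat f_0$, which equals $f$ near $B$. By \cite[Theorem 4.1]{HPS}, $\hat f$ has an invariant sphere which is $C^2$-close to $S^2\times\{0\}$. After projection, the restriction of $\hat f$ to this sphere is a map $g$ which is $C^2$-close to $\hat G$. The local leaves of $g$ lift into the local leaves of $f$ with the same words. The tangency of $g$ thus lifts to the required tangency of $f$.
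\end{proof}

\subsection{End of the proof of Theorem~\ref{t.cube}}
Let $\cU_0$ be a neighborhood of $f_0$ on which Propositions~\ref{p.dense} and~\ref{p.tangency} hold. The set $\cO_n$ is open because ejected orbits persist.

For density it is enough to approximate a smooth $f\in\cU_0$. Take $q$ as in Proposition~\ref{p.tangency} and a vector $v\ne0$ tangent to $W^u_{b^-}$ at $q$. Apply Proposition~\ref{p.closing}, without parameter, with $q'=f(q)$ and $v'=Df(q)v$. The map \eqref{e.phi} is zero, so the affine maps $\varphi_i$ given by the proposition tend to $0$. Fix a smooth function $\chi$ supported in $\Int B_*$ and equal to $1$ near $q$. Then $f+\chi\varphi_i\to f$ in the $C^\infty$ topology, and $f+\chi\varphi_i\in\cO_n$ for $i$ large. \hfill$\Box$

\section{From the cube to the manifold}\label{s.global}

\subsection{Replacing a sink and a source}\label{ss.glue}
Let $V\subset\RR^d$ be a compact convex body, symmetric about $0$, and let $f_0\colon V\to\Int V$ be a smooth orientation preserving embedding. By the disc theorem, $f_0(w)=\psi(w/2)$ for some diffeomorphism $\psi$ supported in $\Int V$.

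Take a Morse function on $M$ with one minimum and one maximum. Let $\Phi$ be the time one map of a descending gradient flow. We choose the metric so that $\Phi(w)=w/2$ in a chart containing $V$ at the minimum, and $\Phi^{-1}(w)=w/2$ in a disjoint chart containing a copy $V'$ of $V$ at the maximum. Let $\psi'$ be the copy of $\psi$ in $V'$, and put
$$f_*=\psi\circ\Phi\circ\psi'^{-1}.$$
Then $f_*=f_0$ on $V$ and $f_*^{-1}=f_0$ on $V'$. A chain recurrence class of $f_*$ which is not contained in $V\cup V'$ misses $V\cup V'$, by (C1). It is then chain recurrent for $\Phi$, so it is a saddle of $\Phi$.

By (C4) and hyperbolicity, for $f$ close to $f_*$ in the $C^1$ topology, the only chain recurrent points outside $V\cup V'$ are the continuations of these saddles. By (C2), none of them is a quasi attractor or a quasi repeller.

\subsection{Proof of Theorem~\ref{t.A}}
Apply this construction to the map $f_0$ of Theorem~\ref{t.cube}. Let $\cU$ be a small $C^2$-neighborhood of $f_*$ in which $f|_V$ and $f^{-1}|_{V'}$ belong to $\cU_0$.

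By Corollary~\ref{c.criterion} and Lemma~\ref{l.cones}, $V$ contains exactly one quasi attractor and no quasi repeller. Symmetrically, $V'$ contains exactly one quasi repeller and no quasi attractor. This proves the first item.

A forward orbit which never enters $V$ either converges to one of the saddles or stays in $V'$ forever. Both sets of points have zero volume, the second because $f^{-1}$ contracts volume on $V'$. So $\bigcup_nf^{-n}(\Int V)$ is open and dense, and the second item follows from Theorem~\ref{t.cube}.

Finally, the conditions $f|_V\in\cO_n$ and $f^{-1}|_{V'}\in\cO_n$ are open and dense in $\cU\cap\Diff^r(M)$. If they hold for all $n$, Corollary~\ref{c.criterion} shows that the quasi attractor is not an attractor and that the quasi repeller is not a repeller. \hfill$\Box$

\subsection{Proof of Theorem~\ref{t.B}}
The splitting is that of Lemma~\ref{l.cones}. The accumulating saddles are the ejected orbits.

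Suppose that $\La_f$ lies in the interior of a locally invariant, normally hyperbolic surface $\Sigma$. There is no expanded normal direction, since the corresponding strong unstable manifold of $P_f$ would lie in $\La_f$ and be transverse to $\Sigma$. So $\Sigma$ is normally contracted. By uniqueness of dominated splittings, it is tangent to $E^{cu}$ along $\La_f$.

Let $U$ be a small attracting neighborhood of $\La_f$. Then $U\cap\Sigma$ is compact, has non-empty interior in $\Sigma$, has horizontal tangent planes, and is mapped injectively into itself. But $f$ multiplies by at least $\nu_0>1$ the area element pulled back to $U\cap\Sigma$ by the projection to $D$. This is a contradiction. \hfill$\Box$

\section{Families without attractors: proof of Theorem~\ref{t.C}}\label{s.fam}

We now use Section~\ref{s.eject} with $m=3$, and $D$ is the unit ball of $\RR^3$. The map $G$ will be an embedding, so (H3) is automatic. When $d=3$ there is no $z$-coordinate. The parameter will range over a small cube $[-\tau_0,\tau_0]^k$, which one rescales at the end.

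\subsection{The model family}
We start from the following map, constructed in \cite[\S4.1]{BLY} from an example of Gibbons \cite{Gi}. It is a smooth embedding $G_0\colon D\to\Int D$ with an attracting solid torus $\TT=S^1\times\DD^2$, such that:
\begin{itemize}
\item on $\TT$, the map $G_0$ is a Smale solenoid: it is a skew product over $\theta\mapsto\pm2\theta$ which contracts the fibers;
\item the chain recurrent set outside $\TT$ is a hyperbolic basic set which is not an attractor.
\end{itemize}
We replace $G_0$ by a large even iterate. It then preserves orientation and covers $\theta\mapsto n\theta$, with $n$ large.

Identify a short arc $J\subset S^1$ affinely with $\{|t|\le4\}$, and identify $\DD^2$ with the disc of radius $10$ in the $(x,y)$-plane. This is our chart, with $\xi^u=(t,x)$ and $R=[-1,1]^3$. The components of the preimage of $J\times\DD^2$ in $\TT$ will be called \emph{tubes}. For $n$ large, as many tubes as we need lie in $\{|t|<\frac12\}$.

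Let $\cJ$ be the space of real polynomials of degree at most $\ell$ in $k$ variables, with the supremum norm on coefficients. Choose $\pi_1,\dots,\pi_{j_0}$ forming a $\frac1{10}$-dense subset of the ball of radius $\frac12$ in $\cJ$. Choose distinct numbers $y_0=0$, $y_1,\dots,y_{j_0}$, $y_*^1,\dots,y_*^{2^k}$, $y_\infty$ in $(-\frac12,\frac12)$. Take $\lambda\le\frac1{100}$ so small that their closed $\lambda$-neighborhoods are disjoint. Consider the maps
$$\begin{array}{ll}
g_0(x,y)=(2x/\lambda,\ \lambda y) &\text{on }[-\lambda,\lambda]\times[-1,1],\\[2pt]
g_j(x,y)=(2x-\pi_j(0),\ \lambda y+y_j) &\text{on }[-\frac45,\frac45]\times[-1,1],\quad 1\le j\le j_0,\\[2pt]
g_*^i(x,y)=(y+x^2,\ y_*^i-x) &\text{on }[-\lambda,\lambda]^2,\quad 1\le i\le2^k,
\end{array}$$
and the homothety $g_\infty$ of center $(0,y_\infty)$ and ratio $\lambda/20$, defined on all of $\DD^2$. These maps preserve orientation and have disjoint images. We assign to each of them its own tube in $\{|t|<\frac12\}$, and we modify $G_0|_\TT$ in two steps.

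First, we postcompose it with a fiber preserving diffeomorphism supported in the interior of $J\times\DD^2$. By the disc theorem in the fiber $t=0$, followed by isotopy extension in $t$, we can arrange the following: on the part of each chosen tube which is mapped to $\{|t|\le3\}$, the fiber map extends the assigned map.

Second, we precompose it with a diffeomorphism of the base circle. We make the base map affine of slope $L$ on the tubes, keeping their centers, and we keep its derivative larger than $1$ elsewhere. We take $L$ larger than $100/\lambda$ and than the norms of the derivatives of all the fiber maps. Outside the tubes, the fiber maps are still contractions.

The new embedding of $\TT$ is isotopic to the old one. It is therefore the restriction of $G=\Psi\circ G_0$, for some $\Psi$ supported in $\Int\TT$. The chain recurrent set outside $\TT$ has not changed. If $t_j$ is the center of the tube assigned to $g_j$, we let $R_j$ be the product of $\{|t-t_j|\le2/L\}$ with the domain of $g_j$. On $R_j$ we have
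$$G(t,x,y)=\big(L(t-t_j),\ g_j(x,y)\big).$$
The folds $R_*^i$ are defined in the same way. Property (H1) holds. So does (H2), since $\det DG=2L$ and $\|DG\|=L$ on $R_0$.

Finally, we postcompose $G$ with small translations, cut off near the sets $G(R_j)$. This gives a smooth family $(G^a)$, equal to $G$ at $a=0$, in which $\pi_j(0)$ is replaced by $\pi_j(a)$ on $R_j$ for $j\ge1$. It does not depend on $a$ on $R_0$, on the folds, or on the tube of $g_\infty$. The model family is
$$f_{0,a}(\xi,z)=(G^a(\xi),\varepsilon z).$$
We choose $\varepsilon$ small, and then $\tau_0$ small.

\subsection{A blender lemma}
The following form of the blender property \cite{BD} will be used twice. All norms are supremum norms. Let $E^+$ and $E^-$ be boxes centered at $0$ in two coordinate spaces, with $E^+$ of diameter at most $2$. Let $X$ range over a third coordinate space. Consider finitely many affine maps
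$$\mathcal A_j(e,X,\eta)=\big(\Theta(e-e_j),\ 2X-X_j,\ \Gamma\eta+\eta_j\big),$$
where $\Theta$ is diagonal with entries at least $100$ and $\|\Gamma\|\le\frac12$. Assume that
\begin{itemize}
\item $E_j^+=e_j+\frac32\Theta^{-1}E^+$ is contained in $E^+$, and $\Gamma E^-+\eta_j\subset\Int E^-$;
\item the points $X_j$ are $\frac1{10}$-dense in $\{\|X\|\le\frac12\}$.
\end{itemize}
Put $N_j=E_j^+\times\{\|X\|\le\frac14\}\times E^-$. A \emph{flat graph} is the graph of a map $(X,\eta)\colon E^+\to\{\|X\|\le\frac14\}\times E^-$ such that $X$ is $\frac1{100}$-Lipschitz and $\eta$ is $1$-Lipschitz.

\begin{lemm}\label{l.blender}
Let $\hat{\mathcal A}_j$ be close enough to $\mathcal A_j$ in the $C^1$ topology on $N_j$. Then every flat graph contains the first point of an infinite sequence $\zeta_{n+1}=\hat{\mathcal A}_{b_n}(\zeta_n)$ with $\zeta_n\in N_{b_n}$.
\end{lemm}

\begin{proof}
Choose $j$ such that $\|2X-X_j\|\le\frac1{10}$ at one point of the graph. Then $\|2X-X_j\|\le\frac1{10}+\frac4{100}<\frac14$ on the whole graph. The map $\mathcal A_j$ sends the part of the graph over $E^+_j$ to a graph over $\frac32E^+$. Its Lipschitz constants are at most $2\cdot10^{-4}$ and $\frac1{200}$, and its $\eta$-component lies in $\Gamma E^-+\eta_j$. These estimates hold with a margin independent of the graph. So the image of the same part by $\hat{\mathcal A}_j$ contains a flat graph. Iterating, we get a nested sequence of non-empty compact subsets of the initial graph. Any point in their intersection works.
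\end{proof}

\subsection{Uniqueness of the quasi attractor}

\begin{prop}\label{p.unique}
For $f$ close to $f_{0,0}$ in the $C^1$ topology, every attracting region in $V$ contains $P_f$.
\end{prop}

\begin{proof}
Put $\TT'=\TT\times[-1,1]^{d-3}$. By (C4), the chain recurrent points of $f$ in $V\setminus\TT'$ lie in the continuation of a hyperbolic set none of whose basic pieces is an attractor. So there is no quasi attractor there. By (C1), an attracting region $U\subset V$ has interior points in $\Int\TT'$.

At each point of $\TT$, the derivative of the base map of $G$ is larger than $1$ and than the norm of the derivative of the fiber map. So a wide enough cone around the $\theta$-direction is strictly invariant on $\TT'$, and the $\theta$-component of its vectors is expanded. This persists for $f$. The iterates of a short curve in $U$ tangent to this cone therefore wind arbitrarily many times around $S^1$.

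The tube of $g_\infty$ contains a hyperbolic fixed point $P_\infty$ of $f$. Its stable manifold contains a graph over the whole of $\DD^2\times[-1,1]^{d-3}$, and the iterated curves cross this graph. So $U$ contains $P_\infty$, and hence $W^u(P_\infty)$. This unstable manifold contains a curve $C^1$-close to $\{|t|\le1,\ x=0,\ y=y_\infty,\ z=0\}$.

Apply Lemma~\ref{l.blender} to this curve and to the branches $j\ge1$, with $e=t$, $X=x$ and $\eta=(y,z)$. We get a point of $U$ whose forward orbit stays in $\bigcup B_j$. So $U$ meets the transitive set $H_f$, and by (C1) it contains $P_f$.
\end{proof}

\subsection{Tangencies of high order in the parameter}

\begin{prop}\label{p.jets}
For $\varepsilon$ and $\tau_0$ small, $(f_{0,a})$ has a $C^{\ell,\ell+2}$-neighborhood $\cU_1$ with the following property. Let $(f_a)\in\cU_1$ be smooth. There are $\alpha_0,C>0$ such that, for every parameter $a_0$ and every $i$, one can find data $b^\pm,q,v,q',v'$ as in Proposition~\ref{p.closing}, defined for $\|a-a_0\|\le\alpha_0$, for which:
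\begin{itemize}
\item $q$ stays in a compact subset of $\Int B^i_*$ which does not depend on $a_0$;
\item the map $a\mapsto\varphi_a$ of \eqref{e.phi} has $C^{\ell+1}$ norm at most $C$, and it vanishes at $a_0$ together with its derivatives of order at most $\ell$.
\end{itemize}
\end{prop}

\begin{proof}
\emph{The action on lines.} Let $f_a^\sharp$ be the map induced by $f_a$ on pairs made of a point and a tangent line. We first describe it for the degenerate family $(G^a,0)$.

Over $B_j$, $j\ge1$, we use the lines spanned by $(e_t,e_x,1,e_z)$. The action is
$$(e_t,e_x,e_z)\mapsto(Le_t/\lambda,\ 2e_x/\lambda,\ 0).$$
So $f_a^\sharp$ is affine and hyperbolic there, with unstable coordinates $(t,x,e_t,e_x)$.

Over $B_0$ we use the lines spanned by $(v_t,1,v_y,v_z)$. The action is
$$(v_t,v_y,v_z)\mapsto(L\lambda v_t/2,\ \lambda^2v_y/2,\ 0).$$
Again $f_a^\sharp$ is affine and hyperbolic, now with unstable coordinates $(t,x,v_t)$. The local unstable manifold of its fixed point is $\{y=z=v_y=v_z=0\}$.

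The fold $B_*^i$ sends the vector $(v_t,1,0,0)$ at the point $(t,x,0,0)$ to $(Lv_t,2x,-1,0)$, so that $e_t=-Lv_t$ and $e_x=-2x$. It therefore sends this unstable manifold to the following graph over $(t,e_t,e_x)$:
\begin{equation}\label{e.graph}
x=e_x^2/4,\qquad y=y^i_*+e_x/2,\qquad z=e_z=0 .
\end{equation}

\emph{The action on jets.} Let $\hat f$ be the map induced by $(f_a^\sharp)$ on $\ell$-jets at $a_0$ of families of such pairs. Each scalar coordinate now takes its values in $\cJ$. The expression of $\hat f$ involves only derivatives $\partial_a^\alpha\partial_w^\beta f_a$ with $|\alpha|\le\ell$ and $|\alpha|+|\beta|\le\ell+1$. So $\hat f$ is $C^1$, and on bounded sets it depends continuously, in the $C^1$ topology, on $a_0$ and on the $C^{\ell,\ell+2}$ family.

For the degenerate family and $a_0=0$, the map $\hat f$ over $B_j$, $j\ge1$, is a map $\mathcal A_j$ as in Lemma~\ref{l.blender}. Here $e$ is the jet of $(t,e_t,e_x)$, $X$ is the jet of $x$, $\eta$ is the jet of $(y,z,e_z)$, and $X_j=\pi_j$. We take for $E^-$ the unit box. We take for $E^+$ the box where the jet of $t$ has norm at most $1$ and the jets of $e_t,e_x$ have norm at most $\rho_0$. For $\rho_0<\lambda$ small enough, equation \eqref{e.graph}, read in the algebra of jets, defines a flat graph with strict inequalities. This graph is the image by the fold of a compact piece of the local unstable manifold of the hyperbolic fixed point of $\hat f$ over $B_0$.

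Local unstable manifolds vary continuously in the $C^1$ topology. So, for $\varepsilon$, $\tau_0$ and $\cU_1$ small, the corresponding image still contains a flat graph, for every family in $\cU_1$ and every $a_0$. Lemma~\ref{l.blender} then gives an orbit $(\zeta_n)_{n\in\mathbb Z}$ of $\hat f$ with the following itinerary. It lies over $B_0$ for $n<0$, over $B_*^i$ for $n=0$, and over the branches given by some word $b^+$ for $n\ge1$. These jets are bounded, and their base points stay at a definite distance from the boundaries of the boxes, uniformly in $n$ and $a_0$.

\emph{From jets to invariant manifolds.} Regard $\zeta_n$ as a polynomial function of $a-a_0$. Since the family is smooth and the jets are bounded,
$$f_a^\sharp(\zeta_n(a))-\zeta_{n+1}(a)=O(\|a-a_0\|^{\ell+1}),$$
uniformly in $n$ and $a_0$. Let $b^-$ consist of zeros. Among the pairs made of a point of $W^s_{b^+}$ and a line tangent to it, let $(q',\RR v')$ be the one with the same stable coordinates as $\zeta_1(a)$. Among the pairs tangent to $W^u_{b^-}$, let $(q,\RR v)$ be the one with the same unstable coordinates as $\zeta_0(a)$. By Section~\ref{ss.closing}, these pairs are smooth in $a$, with uniform bounds.

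The forward $f_a^\sharp$-orbit of $(q',\RR v')$ is bounded. It has the same itinerary and the same initial stable coordinates as the pseudo orbit $(\zeta_n(a))_{n\ge1}$. By hyperbolicity of $f_a^\sharp$, the two sequences are at distance $O(\|a-a_0\|^{\ell+1})$. The same argument for negative times compares $(q,\RR v)$ with $\zeta_0(a)$. Hence
$$f_a^\sharp(q,\RR v)-(q',\RR v')=O(\|a-a_0\|^{\ell+1}).$$
Normalize $v$ to have $x$-component $1$, and normalize $v'$ to have the same $y$-component as $Df_a(q)v$. Then $\varphi_a=O(\|a-a_0\|^{\ell+1})$, and its derivatives are uniformly bounded.
\end{proof}

\subsection{End of the proof of Theorem~\ref{t.C}}
We take $\tau_0$ and $\cU_1$ so small that Proposition~\ref{p.unique} applies to every member of every family in $\cU_1$.

\begin{prop}\label{p.famdense}
Let $\rho>0$. Consider the families in $\cU_1$ such that, for every $a$, the map $f_a$ has an ejected orbit at distance less than $\rho$ from $P_{f_a}$. They form an open set, which is $C^{\ell,r}$-dense in $\cU_1$ for every $\ell+2\le r\le\infty$.
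\end{prop}

\begin{proof}
Openness follows from the persistence of ejected orbits and the compactness of the parameter cube.

Let $(f_a)\in\cU_1$ be smooth. Cut the parameter cube into a grid of cubes $Q$ of side $\alpha<\alpha_0$. Color them with $2^k$ colors $i(Q)$, according to the parities of their positions. Let $\theta_Q$ be a bump function equal to $1$ on $Q$ and supported in the concentric cube of side $\frac32\alpha$, with derivatives of order $j$ bounded by $C_j\alpha^{-j}$. Bump functions of the same color have disjoint supports.

For each $Q$, apply Proposition~\ref{p.jets} at the center of $Q$ with the fold $i(Q)$. Let $\varphi^Q_a$ and $\varphi^Q_{n,a}$ be the affine maps of Proposition~\ref{p.closing}. Fix smooth functions $\chi_i$, supported in $\Int B_*^i$ and equal to $1$ near the compact sets of Proposition~\ref{p.jets}. Put
$$g_a=f_a+\sum_Q\theta_Q(a)\,\chi_{i(Q)}\,\varphi^Q_{n,a}.$$

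On the support of $\theta_Q$, the derivatives of order $j\le\ell$ of $a\mapsto\varphi_a^Q$ are $O(\alpha^{\ell+1-j})$. So $\theta_Q\varphi^Q$ has $C^\ell$ norm $O(\alpha)$. The terms of the sum have disjoint supports in $(a,w)$, and the $\chi_i$ are fixed. Choosing first $\alpha$ small and then $n$ large, we make $(g_a)$ as close as we wish to $(f_a)$ in the $C^{\ell,\infty}$ topology.

For $a\in Q$, the map $g_a$ equals $f_a$ on the branches, and it equals $f_a+\varphi^Q_{n,a}$ on a ball of fixed radius about $q$. For $n$ large, Proposition~\ref{p.closing} gives the required ejected orbit.
\end{proof}

By Corollary~\ref{c.criterion} and Propositions~\ref{p.unique} and~\ref{p.famdense}, a generic family in $\cU_1$ has no attractor in $V$ for any parameter. The perturbations used are supported in $\Int V$.

We now insert $f_{0,0}$ at the sink of a gradient diffeomorphism, as in Section~\ref{ss.glue}. We then postcompose with a smooth family of diffeomorphisms supported in $\Int V$, so as to get $f_{0,a}$ on $V$. If $d=3$, we leave the source unchanged. For nearby families, the chain recurrent set outside $V$ consists of saddles and one source, so there is no attractor at all.

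If $d\ge4$, we also insert the inverse family at the source. By Lemma~\ref{l.cones}, $V$ contains no repeller and $V'$ contains no attractor. Applying the preceding argument to $(f_a)$ in $V$ and to $(f_a^{-1})$ in $V'$ ends the proof of Theorem~\ref{t.C}. \hfill$\Box$

\section{What remains open}\label{s.open}

The strongest conceivable statement would remove the word ``generic''. We can neither prove nor disprove it.

\begin{prob}
Is there a non-empty open set of diffeomorphisms none of which has a topological attractor?
\end{prob}

Every diffeomorphism in such a set would have infinitely many chain recurrence classes. Theorem~\ref{t.C} only shows that, for any given $k$, the diffeomorphisms with an attractor can be avoided by locally generic $k$-parameter families.

The open set of Theorem~\ref{t.A} is $C^2$-open, because it depends on the thickness of a horseshoe. We do not know whether one $C^1$-open set can serve for all $r\ge1$ in dimension $3$. Two cases in low dimension also escape our constructions.

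\begin{prob}
For $r\ge2$, does the $C^r$-generic diffeomorphism of a closed surface have a topological attractor?
\end{prob}

\begin{prob}
In dimension $3$, are there locally generic families with neither attractors nor repellers at any parameter?
\end{prob}

\end{document}
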